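\documentclass[oneside,reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cTZ}{\mathcal{T}^{\mathbb{Z}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
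\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{Simple minded systems over truncated polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(A\) be any finite dimensional self-injective algebra over an algebraically closed field and let \(n\geq 2\). We classify the simple minded systems in the stable module category of \(A[x]/(x^n)\): they are the images of the simple minded collections in the derived category of \(A\) that are stable under the Nakayama functor. It follows that \(A[x]/(x^n)\) satisfies the Auslander-Reiten conjecture on stable equivalences, and that its stable equivalences of Morita type lift to derived equivalences. As an application, Brou\'e's abelian defect group conjecture is equivalent to its stable version for every block whose inertial quotient fixes a non-trivial element of the defect group.
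\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Simple minded systems were introduced in \cite{KL} to describe the images of simple modules under stable equivalences. Their higher analogues, the \(w\)-simple minded systems with \(w\geq 2\), generate proper abelian subcategories \cite{Jor}. Under approximation hypotheses, such subcategories inherit Nakayama functors and Auslander-Reiten sequences from the ambient triangulated category \cite{Nka}. Behind this theory lies the question of how much of an abelian category is remembered by a triangulated category containing its simple objects. This paper studies the question in its original setting, the stable module category of a self-injective algebra.

Throughout, \(k\) is an algebraically closed field.

\begin{defn}[\cite{KL,Dug}]
A set \(\cS\) of objects in a Hom-finite \(k\)-linear triangulated category \(\cT\) is a \emph{simple minded system} if the following hold:
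\begin{itemize}
\item For \(S,S'\) in \(\cS\), the space \(\cT(S,S')\) is \(k\) if \(S=S'\) and is zero otherwise.
\item Each object \(Z\) of \(\cT\) is \emph{filtered by \(\cS\)}, that is, there are morphisms \(0=Z_0\to Z_1\to\cdots\to Z_r=Z\) whose cones are isomorphic to objects of \(\cS\).
\end{itemize}
\end{defn}

\begin{defn}[\cite{Aln,RR}]
Let \(A\) be a self-injective algebra with Nakayama functor \(\nu\). A finite set \(\cX=\{X_1,\dots,X_l\}\) of objects in \(\Db(A)\) is a \emph{simple minded collection} if it generates \(\Db(A)\) as a triangulated category and, for \(m\geq0\), the space \(\Hom(X_i,\Sigma^{-m}X_j)\) is \(k\) if \(i=j\) and \(m=0\), and is zero otherwise. We call \(\cX\) \emph{Nakayama stable} if \(\nu\) permutes it up to isomorphism.
\end{defn}

For a self-injective algebra \(C\), three problems are posed in \cite{KL,CKL}:
\begin{itemize}
\item[1.] \emph{Cardinality.} Do all simple minded systems in \(\stmod C\) have the same size?
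\item[2.] \emph{Simple images.} Is each of them the image of the simple modules under a stable equivalence of Morita type?
\item[3.] \emph{Liftability.} Can that equivalence be lifted to a derived equivalence?
\end{itemize}
A positive answer to the first problem gives the \emph{Auslander-Reiten conjecture} \cite{ARS} for \(C\): stably equivalent algebras have equally many non-projective simple modules. (This is not the conjecture of the same name on self-extensions.) The conjecture reduces to self-injective algebras \cite{MV90}. It is known, for instance, for representation-finite algebras \cite{MV85}, special biserial algebras \cite{AZ}, group algebras of \(p\)-groups \cite{Lin96} and quadratic monomial algebras \cite{CX}. All three problems have positive answers in finite representation type \cite{CKL}. The third has a negative answer for the principal \(2\)-block of \(\operatorname{Sz}(8)\); see \cite[Section~2]{CKL}.

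We answer all three problems positively for the algebras \(A[x]/(x^n)\). Here \(A\) is an arbitrary self-injective algebra, with no hypothesis on its representation type, its cohomology or the characteristic of \(k\). The mechanism is visible in the smallest case.

\begin{ex}[Motivational example]
Let \(A=k[y]/(y^2)\). The simple minded collections in \(\Db(A)\) are the sets \(\{\Sigma^mk\}\) for \(m\in\mathbb Z\), and they all have the same image in \(\stmod A\). Now regard them as complexes over \(C=k[x,y]/(x^2,y^2)\), with \(x\) acting as zero. Their images in \(\stmod C\) are the sets \(\{\Omega^{-m}k\}\). These are pairwise distinct, and they are all the simple minded systems over \(C\); see \cite[Section~3]{KL}. So, after adjoining \(x\), the stable category remembers the simple minded collections of \(\Db(A)\) exactly.
\end{ex}

\subsection{Main results}

\begin{setup}\label{setup:main}
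Let \(A\) be a self-injective algebra, let \(n\geq2\) and put \(C=A[x]/(x^n)\). Let
\[
\iota\colon\Db(A)\longrightarrow\Db(C)\longrightarrow\stmod C
\]
be inflation along \(C\to C/(x)=A\), followed by the quotient functor of \cite{Ric89}.
\end{setup}

\begin{ThmIntro}[Theorem~\ref{thm:classification}]\label{thm:A}
In Setup~\ref{setup:main}, the simple minded systems in \(\stmod C\) are precisely the sets \(\iota\cX\), where \(\cX\) is a Nakayama stable simple minded collection in \(\Db(A)\). If \(A\) has no simple block, then \(\cX\) is determined by \(\iota\cX\). In that case the simple minded systems over \(C\) are in bijection with the basic tilting complexes over \(A\).
\end{ThmIntro}

The first consequence concerns arbitrary stable equivalences, which need not be triangulated.

\begin{ThmIntro}[Theorem~\ref{thm:AR}]\label{thm:B}
In Setup~\ref{setup:main}, every simple minded system in \(\stmod C\) has as many objects as \(C\) has simple modules. Hence the Auslander-Reiten conjecture holds between \(C\) and every Artin algebra stably equivalent to it.
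\end{ThmIntro}

The second consequence is a Morita theorem for \(\stmod C\).

\begin{ThmIntro}[Theorem~\ref{thm:lift}]\label{thm:C}
In Setup~\ref{setup:main}, assume that \(A\) is connected, and let \(B\) be a connected non-simple self-injective algebra. Then every stable equivalence of Morita type between \(B\) and \(C\) is induced by a derived equivalence. If there is one, then \(B\) is Morita equivalent to \(A'[x]/(x^n)\) for an algebra \(A'\) derived equivalent to \(A\).
\end{ThmIntro}

A standard approach to Brou\'e's abelian defect group conjecture \cite{Bro} is to construct a stable equivalence and then lift it \cite{Rou01}. Theorem~\ref{thm:C} carries out the second step for a large class of blocks.

\begin{ThmIntro}[Theorem~\ref{thm:blocks}]\label{thm:D}
Let \(k\) have characteristic \(p\). Let \(b\) be a block algebra of a finite group, with abelian defect group \(P\) and inertial quotient \(E\), and assume \(C_P(E)\neq1\). Then every stable equivalence of Morita type between \(b\) and its Brauer correspondent is induced by a derived equivalence.
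\end{ThmIntro}

We also extend the classification to certain skew polynomial rings (Theorem~\ref{thm:skew}).

The closest earlier classifications are the one in finite representation type \cite{CKL} and the bijections between simple minded collections and simple minded systems in negative cluster categories of quivers \cite{IJ,CSPP}. For \(w\geq 2\), a category with a \(w\)-simple minded system is realised in \cite{Fus} as the stable category of a self-injective dg algebra. For group algebras of abelian \(p\)-groups, Theorem~\ref{thm:A} recovers a theorem of Dade \cite{Dad}; see Corollary~\ref{cor:local}.

\begin{rem}
We do not settle the Auslander-Reiten conjecture in general, and Theorem~\ref{thm:B} does not imply it for \(A\). Indeed, stable equivalences of Morita type need not survive tensor products \cite{BZ}.
\end{rem}

\subsection{Some useful results}

We use the following four results from the literature.

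\begin{thm*}[{Koenig-Liu \cite[Lemma~2.3, Corollary~2.8 and Theorem~3.2]{KL}}]
Let \(B\) be an Artin algebra and \(C\) a self-injective algebra. Any equivalence \(\stmod B\to\stmod C\) sends the non-projective simple \(B\)-modules to a simple minded system.
\end{thm*}

\begin{thm*}[{Al-Nofayee, Rickard-Rouquier \cite{Aln}, \cite[Section~3.2]{RR}}]
Let \(A\) be self-injective and let \(\cX=\{X_1,\dots,X_l\}\) be a simple minded collection in \(\Db(A)\).
\begin{itemize}
\item[1.] There is a bounded t-structure \((\cD^{\leq0},\cD^{\geq0})\) on \(\Db(A)\) whose heart is a length category with simple objects \(\cX\). In particular, \(l\) is the number of simple \(A\)-modules. An object \(Y\) lies in \(\cD^{\geq0}\) if and only if \(\Hom(X_j,\Sigma^{-m}Y)=0\) for all \(j\) and all \(m>0\).
\item[2.] There are perfect complexes \(T_i\) such that \(\Hom(T_i,\Sigma^mX_j)\) is \(k\) if \(i=j\) and \(m=0\), and is zero otherwise. The sum \(T=\bigoplus T_i\) is a tilting complex if and only if \(\cX\) is Nakayama stable. This gives a bijection between Nakayama stable simple minded collections and basic tilting complexes.
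\item[3.] An algebra derived equivalent to \(A\) is self-injective.
\end{itemize}
\end{thm*}

\begin{thm*}[Rickard \cite{Ric91}]
Let \(U\) be a tilting complex over a self-injective algebra \(C\), and put \(C'=\End(U)^{\mathrm{op}}\). There is a standard derived equivalence \(\Db(C')\to\Db(C)\) sending \(C'\) to \(U\), and it induces a stable equivalence of Morita type.
\end{thm*}

\begin{thm*}[{Linckelmann \cite[Theorem~2.1]{Lin96}}]
A stable equivalence of Morita type between connected non-simple self-injective algebras which sends simple modules to simple modules is induced by a Morita equivalence.
\end{thm*}

\subsection{Global setup}

We use the following conventions:
\begin{itemize}
\item Algebras and modules are finite dimensional over \(k\), unless stated otherwise, and modules are left modules. The \(k\)-dual is denoted by \(\mathrm D\) and suspension by \(\Sigma\).
\item For a self-injective algebra \(C\) we write \(\cT=\stmod C\). Objects of a simple minded system in \(\cT\) are represented by indecomposable non-projective modules.
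\item The twist of a module \(Z\) by an algebra automorphism \(g\) is denoted by \({}^gZ\).
\item If \(C\) is \(\mathbb Z\)-graded, then \(\cTZ\) is the stable category of graded modules. It is the quotient of their bounded derived category by the perfect complexes. We put \(Z\sh d_m=Z_{m-d}\), so that \(\cT(Z,Z')=\bigoplus_d\cTZ(Z,Z'\sh d)\).
\item Two gradings on an indecomposable module agree up to isomorphism and shift \cite{GG}. We use this without further comment.
\end{itemize}

\section{Lemmas}

\subsection{A lemma on filtrations}

Given a simple minded system \(\cS\), let \(\ell(Z)\) be the least length of a filtration of \(Z\) by \(\cS\). The next lemma will be used in Proposition~\ref{prop:onepiece}, where these lengths are compared. Its second part is due to Dugas \cite[Section~2]{Dug}.

\begin{lem}\label{lem:length}
Let \(\cS\) be a simple minded system in \(\cT\). Then the following hold:
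\begin{itemize}
\item[1.] Each nonzero object has a nonzero morphism to an object of \(\cS\). Moreover, \(\cS\) is finite.
\item[2.] If \(Z'\to Z\xrightarrow{f}S\to\Sigma Z'\) is a triangle with \(S\) in \(\cS\) and \(f\neq0\), then \(\ell(Z')<\ell(Z)\).
\item[3.] \(\ell(Y\oplus Z)\geq\ell(Y)+\ell(Z)\) for all objects \(Y\) and \(Z\).
\item[4.] If a natural endomorphism \(z\) of the identity functor vanishes on \(\cS\), then \(z^{\ell(Z)}\) vanishes on \(Z\).
\end{itemize}
\end{lem}

\begin{proof}
\textit{Part 1.} If \(\cT(Z,\cS)=0\), then a filtration of \(Z\) shows that \(\cT(Z,Z)=0\). A finite subset \(\cS_0\) of \(\cS\) suffices to filter the simple modules, so \(\cS_0\) is itself a simple minded system. Each \(S\) in \(\cS\) therefore has a nonzero morphism to an object of \(\cS_0\), whence \(\cS=\cS_0\).

\textit{Part 2.} We use induction on \(\ell(Z)\). Choose a triangle \(Z_1\xrightarrow{u}Z\xrightarrow{v}S_1\to\Sigma Z_1\) with \(S_1\) in \(\cS\) and \(\ell(Z_1)<\ell(Z)\). If \(fu=0\), then \(f=gv\) for a nonzero morphism \(g\colon S_1\to S\). Such a morphism is invertible, so \(Z'\cong Z_1\). If \(fu\neq0\), then its fibre \(Z_1'\) satisfies \(\ell(Z_1')<\ell(Z_1)\) by induction. The octahedral axiom gives a triangle \(Z_1'\to Z'\to S_1\to\Sigma Z_1'\), so \(\ell(Z')\leq\ell(Z_1)\).

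\textit{Part 3.} We use induction on \(\ell(Y\oplus Z)\), and may assume \(Y\neq0\). Choose a nonzero morphism \(f\colon Y\to S\) with \(S\) in \(\cS\), and let \(Y'\) be its fibre. The fibre of \((f,0)\) is \(Y'\oplus Z\). By \textit{part 2} and induction,
\[
\ell(Y)+\ell(Z)\leq1+\ell(Y')+\ell(Z)\leq1+\ell(Y'\oplus Z)\leq\ell(Y\oplus Z).
\]

\textit{Part 4.} Take \(u\) and \(v\) as in \textit{part 2}. Since \(vz_Z=z_{S_1}v=0\), we have \(z_Z=ug\) for some \(g\). Then \(z_Z^{\ell(Z)}=uz_{Z_1}^{\ell(Z)-1}g\), which is zero by induction.
\end{proof}

\subsection{Lemmas on automorphisms and gradings}

In this subsection \(C\) is any self-injective algebra and \(\cS\) is a simple minded system in \(\cT\). The first lemma is an analogue of Rouquier's theorem that stable equivalences of Morita type preserve the identity component of the outer automorphism group \cite{Rou11}.

\begin{lem}\label{lem:rigid}
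Let a connected algebraic group \(\bG\) act algebraically on \(C\) by algebra automorphisms. Then \({}^gS\cong S\) for all \(g\) in \(\bG\) and all \(S\) in \(\cS\).
\end{lem}

\begin{proof}
Choose an exact sequence \(Q^{-1}\to Q^0\to Q^1\) of projective modules in which the second map has image \(S\). For \(S'\) in \(\cS\), the complexes
\begin{equation}\label{eq:bundle}
\Hom_C(Q^1,{}^gS')\longrightarrow\Hom_C(Q^0,{}^gS')\longrightarrow\Hom_C(Q^{-1},{}^gS')
\end{equation}
are the fibres of a complex of vector bundles on \(\bG\). The kernel of the second map is \(\Hom_C(S,{}^gS')\) and the middle cohomology is \(\cT(S,{}^gS')\). So the function \(h_{S'}(g)=\dim\cT(S,{}^gS')\) is upper semicontinuous.

Each \({}^g\cS\) is a simple minded system. By Lemma~\ref{lem:length}, the finitely many closed sets \(\{g\mid h_{S'}(g)\neq0\}\) cover \(\bG\). As \(\bG\) is irreducible, one of them is all of \(\bG\), and taking \(g=1\) shows that it belongs to \(S'=S\). Since \(h_S(1)=1\), we get \(h_S=1\) near \(1\).

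For \(S'=S\), the ranks of the two maps in \eqref{eq:bundle} are lower semicontinuous, and their sum is constant near \(1\). Hence both are constant near \(1\), and the spaces \(\Hom_C(S,{}^gS)\) form a vector bundle there. The identity of \(S\) extends to a local section of this bundle, which is invertible near \(1\). So the subgroup \(\{g\mid{}^gS\cong S\}\) contains a nonempty open set, and therefore equals \(\bG\).
\end{proof}

The next lemma allows us to work with graded modules in Section~\ref{sec:main}.

\begin{lem}\label{lem:graded}
Assume that \(C\) is \(\mathbb Z\)-graded. Then each object of \(\cS\) admits a grading. For any choice of these gradings, the following hold:
\begin{itemize}
\item[1.] For \(S,S'\) in \(\cS\), the space \(\cTZ(S,S'\sh d)\) is \(k\) if \(S=S'\) and \(d=0\), and is zero otherwise.
\item[2.] Each object of \(\cTZ\) is filtered by the objects \(S\sh d\) with \(S\) in \(\cS\) and \(d\in\mathbb Z\).
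\item[3.] If the action in Lemma~\ref{lem:rigid} preserves the grading of \(C\), then \({}^gS\cong S\) as graded modules.
\end{itemize}
\end{lem}

\begin{proof}
Let \(q\in\Gm\) act on \(C\) by the automorphism \(\sigma_q\) which multiplies \(C_d\) by \(q^d\). For \(S\) in \(\cS\), consider the reduced algebraic group
\[
H=\{(\varphi,q)\in\operatorname{GL}(S)\times\Gm\mid\varphi(cs)=\sigma_q(c)\varphi(s)\text{ for all }c\in C,\ s\in S\}.
\]
The projection \(\pi\colon H\to\Gm\) is surjective by Lemma~\ref{lem:rigid}. So a maximal torus \(H_0\) of \(H\) maps onto \(\Gm\). It contains the central torus of scalars.

The scheme-theoretic kernel of \(\pi|_{H_0}\) is diagonalisable and acts \(C\)-linearly on \(S\). Its weight spaces are therefore direct summands of the indecomposable module \(S\), so it acts by scalars. Hence this kernel is exactly the torus of scalars, and \(\pi|_{H_0}\) has a section. The weight spaces of the section form a grading of \(S\).

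\textit{Part 1.} This follows from \(\cT(S,S')=\bigoplus_d\cTZ(S,S'\sh d)\).

\textit{Part 2.} By Lemma~\ref{lem:length}, a nonzero object \(Z\) of \(\cTZ\) has a nonzero homogeneous morphism \(Z\to S\sh d\), and its fibre has smaller length in \(\cT\). Now use induction on \(\ell(Z)\).

\textit{Part 3.} We have \({}^gS\cong S\sh d\) for some \(d\). Both \({}^gS\) and \(S\) have the same graded dimension, so \(d=0\).
\end{proof}

\subsection{Lemmas on graded modules over \(A[x]/(x^n)\)}

In this subsection we are in Setup~\ref{setup:main}. Put \(R=k[x]/(x^n)\) and grade \(C=R\otimes_kA\) by \(\deg x=1\). A graded \(C\)-module is a sequence of \(A\)-modules \(Z_d\) with \(A\)-linear maps \(x\colon Z_d\to Z_{d+1}\) such that \(x^n=0\). We regard \(A\)-modules as graded \(C\)-modules concentrated in degree zero. This lifts \(\iota\) to a functor \(\Db(A)\to\cTZ\), which we also denote by \(\iota\).

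For \(r\in\mathbb Z\), put \(w_{2r}=rn\) and \(w_{2r+1}=rn+1\). For \(e\in\mathbb Z\), let \(c_eZ\) be the complex of \(A\)-modules
\[
\cdots\longrightarrow Z_e\xrightarrow{\;x\;}Z_{e+1}\xrightarrow{x^{n-1}}Z_{e+n}\xrightarrow{\;x\;}Z_{e+n+1}\longrightarrow\cdots,\qquad(c_eZ)^m=Z_{e+w_m}.
\]
This is the usual contraction of an \(n\)-complex; see for example \cite{IKM}. The functor \(c_e\) is exact and sends graded projective modules to contractible complexes. By taking total complexes, it induces a triangle functor \(c_e\colon\cTZ\to\Db(A)\). Up to suspension, it only depends on \(e\) modulo \(n\). All congruences below are modulo \(n\).

For \(X\) in \(\Db(A)\), the definition gives
\begin{equation}\label{eq:contract}
c_0\iota X\cong X,\qquad
c_e(\iota X\sh d)\cong
\begin{cases}
\text{a suspension of }X&\text{if }d\equiv e\text{ or }d\equiv e+1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
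The graded module \(A\sh e\) has a complete projective resolution with \(C\sh{e+w_m}\) in degree \(-m\), whose differentials are alternately \(x\) and \(x^{n-1}\). Hence
\begin{equation}\label{eq:represent}
\cTZ(A\sh e,\Sigma^mZ)\cong H^m(c_eZ).
\end{equation}

The following computation will be used in Theorem~\ref{thm:classification}. For \(w=0\), it is a version of Happel's embedding theorem \cite[Chapter~II]{Hap}.

\begin{lem}\label{lem:hom}
Let \(X\) and \(Y\) be objects of \(\Db(A)\) and let \(m\geq0\). Then
\[
\cTZ(\iota X,\iota Y\sh{w_m})\cong\Hom_{\Db(A)}(X,\Sigma^{-m}Y).
\]
Moreover, \(\iota\colon\Db(A)\to\cTZ\) is fully faithful.
\end{lem}

\begin{proof}
Put \(w=w_m\geq0\). We claim that morphisms \(X\to\Sigma^rY\sh w\) are the same in the derived category of graded \(C\)-modules as in \(\cTZ\), for every \(r\). By d\'evissage, we may assume that \(X\) and \(Y\) are modules.

For \(r\geq1\) the claim is standard. Let \(Q\) be a graded projective module generated in non-negative degrees. Since \(n\geq2\), multiplication by \(x\) is injective on \(Q_0\), so every graded homomorphism \(X\to Q\) is zero. The terms of the minimal projective resolution of \(Y\sh w\) are of this form. Hence no nonzero map \(X\to Y\sh w\) factors through a projective, and there is no nonzero map from \(X\) to a higher syzygy of \(Y\sh w\). This proves the claim for \(r\leq0\).

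Now let \(P\) be a projective resolution of the complex \(X\) over \(A\). Let \(F\) be the minimal graded resolution of \(k\) over \(R\), so that \(F^{-i}=R\sh{w_i}\). Then \(F\otimes_kP\) is a projective resolution of \(X\) over \(C\). As \(x\) annihilates \(Y\) and the integers \(w_i\) are distinct, the complex of graded homomorphisms from \(F\otimes_kP\) to \(Y\sh{w_m}\) is \(\Sigma^{-m}\Hom^\bullet_A(P,Y)\). This gives the formula. For \(m=0\) the isomorphism is the one induced by \(\iota\).
\end{proof}

The last two lemmas will be used in Proposition~\ref{prop:image}. The first one recognises objects in the image of \(\iota\).

\begin{lem}\label{lem:recognise}
Let \(Z\) be a graded \(C\)-module such that \(Z_d\) is a projective \(A\)-module for all \(d\neq0\), and \(c_eZ=0\) in \(\Db(A)\) for \(1\leq e\leq n-2\). Then \(Z\cong\iota X\) in \(\cTZ\) for some \(X\) in \(\Db(A)\).
\end{lem}

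\begin{proof}
Let \(\cI\) be the essential image of \(\iota\), which is a triangulated subcategory by Lemma~\ref{lem:hom}. Let \(\cN\) be the thick subcategory generated by \(A\sh1,\dots,A\sh{n-2}\). By \eqref{eq:contract} and \eqref{eq:represent}, we have \(\cTZ(\cN,\cI)=0\) and \(\cTZ(\cN,Z)=0\). In particular, the category \(\cN*\cI\) of extensions is triangulated.

Let \(P\) be a projective \(A\)-module. Then \(\cN*\cI\) contains \(P\sh d\) for \(0\leq d\leq n-2\). For any \(d\), the module \(R\sh d\otimes_kP\) is zero in \(\cTZ\) and has a filtration with factors \(P\sh d,\dots,P\sh{d+n-1}\). So \(\cN*\cI\) contains \(P\sh d\) for every \(d\). The filtration of \(Z\) by degree now shows that \(Z\) lies in \(\cN*\cI\).

Choose a triangle \(N\to Z\to\iota X\to\Sigma N\) with \(N\) in \(\cN\). Its first morphism is zero, so \(\Sigma N\) is a direct summand of \(\iota X\). As \(\cTZ(\cN,\cI)=0\), this forces \(N=0\).
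\end{proof}

\begin{lem}\label{lem:tworesidues}
Let \(Z\) be a graded \(C\)-module with \(\cTZ(Z,Z)=k\), and assume that multiplication by \(x\) on \(Z\) is zero in \(\cT\). Then there is an integer \(d\) such that \(c_eZ=0\) in \(\Db(A)\) unless \(e\equiv d\) or \(e\equiv d-1\).
\end{lem}

\begin{proof}
If all \(c_eZ\) vanish, there is nothing to prove. After a shift of grading, we may therefore assume \(c_0Z\neq0\).

Multiplication by \(x\) factors through a projective module, and hence through the surjection \(R\otimes_kZ\to Z\). Every \(C\)-linear map \(Z\to R\otimes_kZ\) has the form \(z\mapsto\sum_ix^i\otimes h(x^{n-1-i}z)\) with \(h\) an \(A\)-linear endomorphism of \(Z\). Taking a homogeneous component, we obtain such an \(h\) of degree \(2-n\) with
\[
x=\sum_{i=0}^{n-1}x^ihx^{n-1-i}.
\]
Put \(a=1-\sum_{i=0}^{n-2}x^ihx^{n-2-i}\). Then
\begin{equation}\label{eq:a}
xa=hx^{n-1}\qquad\text{and}\qquad ax=x^{n-1}h.
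\end{equation}

We define two graded \(C\)-modules \(Z'\) and \(Z''\). Starting in degree \(rn\) and in degree \(rn+1\) respectively, they read
\begin{align*}
Z'\colon\quad&Z_{rn}\xrightarrow{\;x\;}Z_{rn+1}=\cdots=Z_{rn+1}\xrightarrow{x^{n-1}}Z_{rn+n},\\
Z''\colon\quad&Z_{rn+1}\xrightarrow{x^{n-1}}Z_{rn+n}=\cdots=Z_{rn+n}\xrightarrow{\;x\;}Z_{rn+n+1},
\end{align*}
where each repeated term occurs \(n-1\) times. Because of the identity maps, \(c_eZ'\) is contractible unless \(e\equiv0\) or \(e\equiv-1\), and \(c_eZ''\) is contractible unless \(e\equiv1\) or \(e\equiv0\).

The following tables define maps of graded modules, by their components in degree \(rn+j\):
\[
\begin{array}{c|cc}
&j=0&1\leq j\leq n-1\\\hline
Z\to Z'&a&hx^{n-1-j}\\
Z'\to Z&1&x^{j-1}
\end{array}
\qquad\qquad
\begin{array}{c|cc}
&j=1&2\leq j\leq n\\\hline
Z\to Z''&1&x^{n-j}\\
Z''\to Z&a&x^{j-2}h
\end{array}
\]
All four commute with the action of \(x\). For \(Z\to Z'\) and \(Z''\to Z\), this is \eqref{eq:a}. Let \(\varphi'\) and \(\varphi''\) be the resulting endomorphisms of \(Z\), which factor through \(Z'\) and \(Z''\) respectively.

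Put \(H=\sum_{i=0}^{n-3}x^ihx^{n-3-i}\). This map has degree \(-1\), and it is zero if \(n=2\). Then \(\varphi'+\varphi''\) is given by
\[
a+x^{n-2}h=1-Hx\ \text{ on }Z_{rn},\qquad hx^{n-2}+a=1-xH\ \text{ on }Z_{rn+1}.
\]
So \(c_0(\varphi'+\varphi'')\) is homotopic to the identity of \(c_0Z\). Since \(c_0Z\neq0\), one of \(\varphi'\) and \(\varphi''\) is nonzero in \(\cTZ\), and hence invertible. Thus \(Z\) is a direct summand of \(Z'\) or of \(Z''\) in \(\cTZ\), and we may take \(d=0\) or \(d=1\).
\end{proof}

\section{Simple minded systems over \(A[x]/(x^n)\)}\label{sec:main}

\subsection{The objects of a simple minded system}

\begin{setup}\label{setup:sms}
In addition to Setup~\ref{setup:main}, fix a simple minded system \(\cS\) in \(\cT=\stmod C\). We grade its objects using Lemma~\ref{lem:graded}.
\end{setup}

Multiplication by the central element \(x\) is a nilpotent natural endomorphism of the identity functor of \(\cT\). It vanishes on each \(S\) in \(\cS\), because \(\cT(S,S)=k\). The next proposition is the main step. It uses the whole system \(\cS\), and not only the endomorphism ring of \(S\).

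\begin{prop}\label{prop:onepiece}
In Setup~\ref{setup:sms}, let \(S\) be an object of \(\cS\). Then at most one of the \(A\)-modules \(S_d\) is non-projective.
\end{prop}

\begin{proof}
We estimate the length of the induced module \(W=C\otimes_AS=R\otimes_kS\) in two ways.

\textit{An upper bound.} Write \(x_1=x\otimes1\) for the action of \(x\) on \(W\), and let \(x_2=1\otimes x\), which is a \(C\)-linear endomorphism of \(W\). Factor \(t^n-1=\prod_{i=1}^n(t-\zeta_i)\) in \(k[t]\), allowing repeated roots, and put
\[
W^r=(x_1-\zeta_1x_2)\cdots(x_1-\zeta_rx_2)W.
\]
Then \(W^0=W\) and \(W^n=(x_1^n-x_2^n)W=0\). The factor \(W^{r-1}/W^r\) is a quotient of \(W/(x_1-\zeta_rx_2)W\). The latter is \(S\) with the action of \(x\) multiplied by \(\zeta_r\), and this is isomorphic to \(S\) because \(S\) is graded. As \(\dim W=n\dim S\), each of the \(n\) factors is isomorphic to \(S\). Hence \(\ell(W)\leq n\).

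\textit{A lower bound.} Let \(Y\) be a non-projective \(A\)-module. The identity of \(Y\) is the composition of \(A\)-linear maps
\[
Y=1\otimes Y\hookrightarrow R\otimes_kY\xrightarrow{x^{n-1}}R\otimes_kY\twoheadrightarrow x^{n-1}\otimes Y=Y.
\]
Projective \(C\)-modules are projective over \(A\), so \(x^{n-1}\) is nonzero on \(R\otimes_kY\) in \(\cT\). By Lemma~\ref{lem:length}, \textit{part 4}, we get \(\ell(R\otimes_kY)\geq n\).

Finally, \(W=\bigoplus_dR\otimes_kS_d\). If two of the \(S_d\) were non-projective, then Lemma~\ref{lem:length}, \textit{part 3}, would give \(\ell(W)\geq2n\). This contradicts the upper bound.
\end{proof}

\begin{prop}\label{prop:image}
In Setup~\ref{setup:sms}, each object of \(\cS\) is isomorphic in \(\cTZ\) to \(\iota X\sh d\) for some \(X\) in \(\Db(A)\) and some integer \(d\).
\end{prop}

\begin{proof}
Let \(S\) be in \(\cS\). Lemma~\ref{lem:tworesidues} applies to \(S\). We show that a shift of \(S\) satisfies the hypotheses of Lemma~\ref{lem:recognise}.

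If all \(S_d\) are projective, we shift so that the integer in Lemma~\ref{lem:tworesidues} is zero, and we are done.

Otherwise, by Proposition~\ref{prop:onepiece}, we may shift so that \(S_0\) is the only non-projective component. Each of the complexes \(c_0S\) and \(c_{-1}S\) then has exactly one non-projective term. So they have nonzero images in \(\stmod A\), and in particular they are nonzero in \(\Db(A)\). By Lemma~\ref{lem:tworesidues}, there are at most two residues \(e\) with \(c_eS\neq0\). Hence \(c_eS=0\) for \(1\leq e\leq n-2\).
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:classification}
In Setup~\ref{setup:main}, the following hold:
\begin{itemize}
\item[1.] Each simple minded system in \(\stmod C\) has the form \(\iota\cX\) for a Nakayama stable simple minded collection \(\cX\) in \(\Db(A)\).
\item[2.] Let \(\cX\) be a Nakayama stable simple minded collection in \(\Db(A)\). Then there are an algebra \(A'\) derived equivalent to \(A\) and a standard derived equivalence \(\Db(A'[x]/(x^n))\to\Db(C)\) whose induced stable equivalence sends the simple modules to \(\iota\cX\). In particular, \(\iota\cX\) is a simple minded system.
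\item[3.] If \(A\) has no simple block, then the collection \(\cX\) in \textit{part 1} is unique up to isomorphism.
\end{itemize}
\end{thm}

\begin{proof}
\textit{Part 1.} The statement is invariant under Morita equivalence, so we may assume that \(A\) is basic. Let \(\cS=\{S_1,\dots,S_l\}\). By Proposition~\ref{prop:image}, we can choose the gradings so that \(S_j\cong\iota X_j\) in \(\cTZ\). Put \(\cX=\{X_1,\dots,X_l\}\).

\smallskip\noindent\textit{\(\cX\) is a simple minded collection.} For \(m\geq0\), Lemma~\ref{lem:hom} gives
\[
\Hom(X_i,\Sigma^{-m}X_j)\cong\cTZ(S_i,S_j\sh{w_m}).
\]
We have \(w_m>0\) for \(m>0\). So, by Lemma~\ref{lem:graded}, this space is \(k\) if \(i=j\) and \(m=0\), and is zero otherwise. For \(X\) in \(\Db(A)\), the same lemma filters \(\iota X\) by objects \(S_j\sh d\). Applying \(c_0\) and using \eqref{eq:contract}, we see that \(X\) lies in the triangulated subcategory generated by \(\cX\).

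\smallskip\noindent\textit{\(\cX\) is Nakayama stable.} The category \(\cTZ\) has the Serre functor \(\mathbb S=\Sigma^{-1}(\mathrm DC\otimes_C-)\). Since \(\mathrm DC\cong R\sh{1-n}\otimes_k\mathrm DA\), we have \(\mathbb S\iota X\cong\iota(\Sigma^{-1}\nu X)\sh{1-n}\). For \(m\geq0\), Lemma~\ref{lem:hom} and Serre duality give
\begin{align*}
\Hom(X_j,\Sigma^{-m-1}\nu X_i)&\cong\cTZ\bigl(S_j,\iota(\Sigma^{-1}\nu X_i)\sh{w_m}\bigr)\\
&\cong\cTZ\bigl(S_j,\mathbb S(S_i\sh{w_m+n-1})\bigr)\\
&\cong\mathrm D\cTZ(S_i\sh{w_m+n-1},S_j).
\end{align*}
The last space is zero because \(w_m+n-1>0\). So each \(\nu X_i\) lies in \(\cD^{\geq0}\) for the t-structure associated to \(\cX\). As \(\cD^{\geq0}\) is the extension closure of the objects \(\Sigma^{-m}X_i\) with \(m\geq0\), we get \(\nu\cD^{\geq0}\subseteq\cD^{\geq0}\).

Since \(A\) is basic, \(\nu\) is the twist by an automorphism \(\theta\) of \(A\). Some power \(\theta^r\) with \(r\geq1\) lies in the identity component of the algebraic group \(\Aut(A)\). This component acts on \(C\), fixing \(x\) and preserving the grading. By Lemma~\ref{lem:graded}, \textit{part 3}, the twist by \(\theta^r\) fixes each \(S_j\) in \(\cTZ\). Applying \(c_0\) gives \(\nu^rX_j\cong X_j\). Therefore
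\[
\cD^{\geq0}=\nu^r\cD^{\geq0}\subseteq\nu\cD^{\geq0}\subseteq\cD^{\geq0}.
\]
So \(\nu\) preserves the t-structure, and it permutes the simple objects of the heart.

\smallskip
\textit{Part 2.} Let \(T=\bigoplus T_i\) be the tilting complex associated to \(\cX\), and put \(A'=\End(T)^{\mathrm{op}}\). By adjunction, \(U=C\otimes_AT\) is a tilting complex over \(C\) with \(\End(U)^{\mathrm{op}}\cong A'[x]/(x^n)\). Adjunction also gives
\[
\Hom_{\Db(C)}(C\otimes_AT_i,\Sigma^mX_j)\cong\Hom_{\Db(A)}(T_i,\Sigma^mX_j).
\]
So, under the standard derived equivalence associated to \(U\), the inflation of \(X_j\) corresponds to a one-dimensional module, and every simple module of the basic algebra \(A'[x]/(x^n)\) arises in this way. The assertion now follows from Rickard's theorem.

\textit{Part 3.} Let \(X\) and \(X'\) belong to Nakayama stable simple minded collections, and suppose \(\iota X\cong\iota X'\) in \(\cT\). These objects are indecomposable, so \(\iota X\cong\iota X'\sh d\) in \(\cTZ\) for some \(d\). The object \(X\) corresponds to a simple module over a self-injective algebra derived equivalent to \(A\). That algebra has no simple block, so \(X\) is not perfect.

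The functor \(\cTZ\to\stmod A\) given by \(Z\mapsto Z_0\) sends \(\iota X\) to the image of \(X\), which is nonzero. It sends \(\iota X'\sh d\) to zero if \(d\neq0\). Hence \(d=0\), and applying \(c_0\) gives \(X\cong X'\).
\end{proof}

\section{Applications to stable equivalences}

\subsection{The Auslander-Reiten conjecture and liftability}

\begin{thm}\label{thm:AR}
In Setup~\ref{setup:main}, let \(l\) be the number of simple \(A\)-modules, which is also the number of simple \(C\)-modules. Then every simple minded system in \(\stmod C\) has \(l\) objects. Every Artin algebra stably equivalent to \(C\) has exactly \(l\) non-projective simple modules.
\end{thm}

\begin{proof}
A simple minded collection in \(\Db(A)\) has \(l\) objects, so the first assertion follows from Theorem~\ref{thm:classification}. The second then follows from the theorem of Koenig and Liu.
\end{proof}

\begin{thm}\label{thm:lift}
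In Setup~\ref{setup:main}, assume that \(A\) is connected. Let \(B\) be a connected non-simple self-injective algebra and let \(F\colon\stmod B\to\stmod C\) be a stable equivalence of Morita type. Then \(F\) is induced by a standard derived equivalence, and \(B\) is Morita equivalent to \(A'[x]/(x^n)\) for an algebra \(A'\) derived equivalent to \(A\).
\end{thm}

\begin{proof}
The images of the simple \(B\)-modules form a simple minded system \(\cS\). By Theorem~\ref{thm:classification}, there is a stable equivalence of Morita type \(G\colon\stmod A'[x]/(x^n)\to\stmod C\) which is induced by a standard derived equivalence and sends the simple modules to \(\cS\). Then \(G^{-1}F\) sends simple modules to simple modules. By Linckelmann's theorem, it is induced by a Morita equivalence, and both assertions follow.
\end{proof}

\begin{cor}\label{cor:local}
In Setup~\ref{setup:main}, assume that \(A\) is local. Then the simple minded systems in \(\stmod C\) are the sets \(\{\Omega^mk\}\) with \(m\in\mathbb Z\). A connected non-simple self-injective algebra that is stably equivalent of Morita type to \(C\) is Morita equivalent to \(C\).
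\end{cor}

\begin{proof}
Represent a tilting complex over \(A\) by a minimal complex of free modules. If it had more than one nonzero term, then a split map from its first term to its last term would give a nonzero self-extension of positive degree. So the basic tilting complexes are the suspensions of \(A\). Now apply Theorems~\ref{thm:classification} and~\ref{thm:lift}.
\end{proof}

An endotrivial module over a \(p\)-group forms a simple minded system on its own. So Corollary~\ref{cor:local} contains Dade's theorem \cite{Dad} that the indecomposable endotrivial modules over an abelian \(p\)-group are the syzygies of the trivial module.

\subsection{Blocks of finite groups}

\begin{thm}\label{thm:blocks}
Let \(k\) have characteristic \(p\). Let \(b\) be a block algebra of a finite group, with abelian defect group \(P\) and inertial quotient \(E\), and let \(b'\) be its Brauer correspondent. Assume \(C_P(E)\neq1\). Then the following hold:
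\begin{itemize}
\item[1.] Every stable equivalence of Morita type between \(b\) and \(b'\) is induced by a derived equivalence. In particular, Brou\'e's conjecture over \(k\) holds for \(b\) if and only if such a stable equivalence exists.
\item[2.] If \(b\) and \(b'\) are stably equivalent, then they have equally many simple modules.
\end{itemize}
\end{thm}

\begin{proof}
By K\"ulshammer's theorem \cite{Kul}, the block \(b'\) is Morita equivalent to a twisted group algebra \(k_\gamma(P\rtimes E)\), where \(\gamma\) is inflated from \(E\). As \(E\) is a \(p'\)-group, we have \(P=C_P(E)\times[P,E]\). Write \(C_P(E)=P_1\times P_2\) with \(P_1\) cyclic of order \(n\geq2\). Then
\[
k_\gamma(P\rtimes E)\cong kP_1\otimes_kA\cong A[x]/(x^n),\qquad A=k_\gamma\bigl((P_2\times[P,E])\rtimes E\bigr).
\]
The algebra \(A\) is self-injective, and it is connected because \(b'\) is. So Theorems~\ref{thm:lift} and~\ref{thm:AR} apply.
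\end{proof}

\subsection{Skew polynomial rings}

The variable \(x\) need not be central. For an automorphism \(\alpha\) of \(A\), let \(C_\alpha=A[x;\alpha]/(x^n)\), where \(xa=\alpha(a)x\). The functor \(\iota\) is defined as before.

\begin{thm}\label{thm:skew}
Let \(A\) be self-injective, let \(n\geq2\), and assume that \(\alpha\) lies in a torus of \(\Aut(A)\). Then \(C_\alpha\) is self-injective, and the simple minded systems in \(\stmod C_\alpha\) are precisely the sets \(\iota\cX\) with \(\cX\) a Nakayama stable simple minded collection in \(\Db(A)\). The Auslander-Reiten conjecture holds for \(C_\alpha\). If \(A\) is connected, then every stable equivalence of Morita type between \(C_\alpha\) and a connected non-simple self-injective algebra is induced by a derived equivalence.
\end{thm}

\begin{proof}
For a graded \(C_\alpha\)-module \(Z\), let \(\widetilde Z\) be the same graded space with the same action of \(x\), where now \(a\in A\) acts on \(Z_d\) as \(\alpha^d(a)\). This is an isomorphism from the category of graded \(C_\alpha\)-modules to that of graded \(C\)-modules. In particular, \(C_\alpha\) is self-injective. The isomorphism fixes the modules concentrated in degree zero, and it sends \(Z\sh1\) to \({}^\alpha\widetilde Z\sh1\). The torus commutes with \(\alpha\), so it acts on both \(C_\alpha\) and \(C\), fixing \(x\).

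Let \(\cS\) be a simple minded system over \(C_\alpha\), graded by Lemma~\ref{lem:graded}. By \textit{part 3} of that lemma, \({}^\alpha S\cong S\) for \(S\) in \(\cS\). Hence \(S\sh d\) is sent to \(\widetilde S\sh d\) for every \(d\). By \textit{parts 1} and \textit{2}, the modules \(\widetilde S\) satisfy the orthogonality condition in \(\stmod C\), and they filter the simple \(C\)-modules. So they form a simple minded system. By Theorem~\ref{thm:classification}, they are shifts of the objects of some \(\iota\cX\), and therefore \(\cS=\iota\cX\).

Conversely, let \(\cX\) be Nakayama stable, with tilting complex \(T\). Applying Lemma~\ref{lem:graded}, \textit{part 3}, to the simple minded system \(\iota\cX\) over \(C\), and then applying \(c_0\), we get \({}^\alpha X\cong X\) for all \(X\) in \(\cX\). Hence \({}^\alpha T\cong T\). As an \(A\)-bimodule, \(C_\alpha\) is a direct sum of twists of \(A\) by powers of \(\alpha\). So \(C_\alpha\otimes_AT\) is a tilting complex. As in Theorem~\ref{thm:classification}, \textit{part 2}, the associated stable equivalence sends the simple modules to \(\iota\cX\). The last two assertions now follow as in Theorems~\ref{thm:AR} and~\ref{thm:lift}.
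\end{proof}

\end{document}
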